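\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}
\def\cc{\mathbb{C}}
\def\i{\mathrm{i}}
\def\d{\partial}
\def\dd{\mathbf{d}}
\def\al{\alpha}
\def\la{\lambda}
\def\CS{\mathrm{CS}}
\def\Td{\mathrm{Td}}
\def\ch{\mathrm{ch}}
\def\tr{\mathrm{tr}}
\def\res{\mathop{\mathrm{res}}}
\def\Ac{\mathscr{A}}
\def\Wc{\mathscr{W}}
\def\Rh{\widehat{R}}
\def\Dt{\widetilde{D}}
\def\Ft{\widetilde{F}}
\def\phit{\widetilde{\varphi}}

\begin{document}

\begin{center}
{\bf THE RADUL COCYCLE AND THE TODD CLASS: A SHORT PROOF}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
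\end{center}
\vskip 0.5cm

\begin{abstract}
Perrot showed that, in the periodic cyclic cohomology of the formal symbols of order $\leq 0$ on a closed manifold, the Radul cocycle is Poincar\'e dual to the Todd class. We give a short proof which uses only the calculus of symbols. The exponential map carries symbols to the tangent spaces, where they are parallel for a flat connection. We join this connection to the Levi-Civita connection by a line segment and compute a JLO cocycle at both ends. One end gives the Radul cocycle. At the other end the heat equation is of first order, and the Todd form is the Jacobian of a linear substitution.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed manifold of dimension $n\geq 1$, orientable or not. We write $\CS(M)$ for the algebra of classical pseudodifferential operators on $M$ modulo the smoothing ones, and $\CS^0(M)$ for its subalgebra of symbols of order $\leq 0$. A positive elliptic symbol $q$ of order one and the Wodzicki residue \cite{W87} define the Radul cocycle \cite{Ra}
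\be
c(a_0,a_1)=\res\big(a_0[\log q,a_1]\big)\ .
\ee
This cyclic one-cocycle is the boundary of the operator trace in the pseudodifferential extension, so it governs the index of elliptic operators. Let $\pi:S^*M\to M$ be the cosphere bundle with its canonical orientation. The leading symbol $\la:\CS^0(M)\to C^\infty(S^*M)$ induces a map $\la^*:H_\bullet(S^*M,\cc)\to HP^\bullet(\CS^0(M))$. Our purpose is to prove the main theorem of \cite{P}.

\begin{theorem}[Perrot]\label{tmain}
For every closed manifold $M$ one has, in $HP^1(\CS^0(M))$,
\be
[c]=\la^*\big([S^*M]\cap\pi^*\Td(T_\cc M)\big)\ . \label{main}
\ee
This holds both for algebraic and for continuous periodic cyclic cohomology.
\end{theorem}

As in \cite{P}, the result is obtained on cochains. The Todd class is represented by $\Td(\i R/2\pi)$, where $R$ is the curvature of a Riemannian metric and
\be
\Td(R)=\det\Big(\frac{R}{e^R-1}\Big)\ ,
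\ee
and the two sides of (\ref{main}) differ by the coboundary of an explicit cochain. The only inputs are the coordinate invariance of the symbol calculus and of the residue density. We use no result of \cite{P}, no index theorem, no Bott periodicity, and no computation of cyclic cohomology groups such as Wodzicki's \cite{W88}.

The plan of the argument is due to Perrot: one joins two algebraic JLO cocycles by a homotopy, and evaluates them by counting odd variables and symbol orders. In \cite{P}, and in its equivariant extension \cite{PR}, this takes place in a bifiltered algebra of operators acting on the bimodule of symbols. One has to construct generalized Laplacians, a trace whose coordinate invariance needs a proof, and Dirac operators glued from charts, and then to establish formulas of Lichnerowicz and Mehler type. We replace all of this by ordinary symbols on the vector spaces $T_xM$, depending on a covector $u$ and on some odd variables. Only linear changes of coordinates then occur in the definition of the trace, and the two superconnections are given by global formulas. For $y\in T_xM$ and $p\in T_x^*M$, the essential part of the curvature at the Levi-Civita end is the symbol $-\i(u+pR)y$ of a first-order operator. Its exponential is elementary, and the whole computation comes down to
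\[
\frac{1}{(2\pi)^n}\iint \exp\Big(\i\,(u+pR)\,\frac{e^R-1}{R}\,y\Big)\,dy\,du=\Td(R)\ .
\]

Several ingredients are borrowed from elsewhere. The flat connection is the Grothendieck connection. Deforming a flat connection of this kind is a basic device in the algebraic index theorems of Fedosov and Nest--Tsygan \cite{F,NT}; see also \cite{FFS,PPT}, and \cite{ENN} for Euclidean space. Those proofs rest on the homological algebra of the Weyl algebra or on deformation quantization, neither of which is needed here. Our auxiliary variables imitate the Mathai--Quillen Thom form \cite{MQ}, with a delta function in place of the Gaussian; Rodsphon \cite{Ro22} relates that form to the bivariant JLO cocycle. The JLO identities \cite{JLO,GS}, and their version for derivations with curvature \cite{Q,G}, are classical, and we recall their proof. The view of the Todd class as a Jacobian of the exponential map appears in Markarian's proof of the Riemann--Roch theorem \cite{Ma}, see also \cite{Ram}. Finally, (\ref{main}) can be deduced from the Atiyah--Singer theorem \cite{AS} and the computation of cyclic cohomology, compare \cite{Ni}. Here the implication goes the other way.

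Section \ref{spo} fixes conventions. Section \ref{stan} introduces symbols on the tangent spaces, section \ref{str} their trace, and section \ref{ssup} the superconnections. Theorem \ref{tmain} is proved in section \ref{sjlo}, and the index formula is derived in section \ref{sit}.

\section{Pseudodifferential operators}\label{spo}

We put $\i=\sqrt{-1}$ and sum over repeated indices. In a chart with coordinates $y$, a formal symbol is a series $a=\sum_m a_m(y,p)$, where $a_m$ is smooth for $p\neq0$ and homogeneous of degree $m$ in $p$, and $m$ runs through a sequence decreasing to $-\infty$. The operator $\d/\d y^j$ has symbol $\i p_j$, and the product is
\be
a\star a'=\sum_\al\frac{(-\i)^{|\al|}}{\al!}\,\d_p^\al a\;\d_y^\al a'\ . \label{star}
\ee
We use the following standard facts (\cite[\S18.1]{H}, \cite{W87}).
\begin{itemize}
\item A change of chart acts on formal symbols by an algebra isomorphism. Each homogeneous component of the new symbol is obtained from finitely many components of the old one by differential operators, which depend smoothly on the change of chart. The leading symbol transforms as a function on $T^*M$. The same rule transforms the symbol of $\log q$, which in every chart is $\log|p|$ plus a classical symbol of order $\leq0$.
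\item The density $(2\pi)^{-n}\big(\int_{|p|=1}a_{-n}(y,p)\,dS(p)\big)|dy|$ is independent of the chart. Its integral over $M$ is the residue $\res(a)$.
\end{itemize}
Let $\Omega=dp_1\wedge dy^1\wedge\ldots\wedge dp_n\wedge dy^n$ be the symplectic volume form of $T^*M$ and $L=p_j\d_{p_j}$ the Euler field. The canonical orientation of $S^*M$ is given by $\iota_L\Omega$. If $S^*M$ is the unit sphere bundle of a Riemannian metric, this form defines the measure $d\mu=dS(p)\,d\mathrm{vol}(x)$.

\section{Symbols on the tangent spaces}\label{stan}

Fix a metric on $M$, and $\varepsilon>0$ smaller than its injectivity radius. We compute in local orthonormal frames. Let $\xi^1,\ldots,\xi^n$ be the coframe, $\Gamma$ the matrix of Levi-Civita one-forms, and $R=d\Gamma+\Gamma^2$. Both matrices are antisymmetric. Over $x\in M$ we use
\begin{itemize}
\item a column vector $y\in T_xM$ with $|y|<\varepsilon$, and row vectors $p,u\in T_x^*M$ with $p\neq0$;
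\item the complex exterior algebra $\Lambda_x$ on the odd variables $\xi^j,\chi_j,\theta$. Here the row $\chi$ transforms like $p$ under a change of frame, and $\theta$ is invariant.
\end{itemize}
Thus $\Lambda_x$ contains the differential forms at $x$, and expressions such as $uy$, $\chi y$, $pRy$ are globally defined.

Let $\Wc$ be the space of formal symbols in $(y,p)$ with values in $\Lambda_x$, depending smoothly on the parameters $x$ and $u$. Formula (\ref{star}) makes it a $\mathbb{Z}_2$-graded algebra. In $\Wc$, juxtaposition denotes the pointwise product and $[\ ,\ ]$ the graded $\star$-commutator. Note that $g\star f=gf$ if $g$ does not depend on $p$. For $t\geq0$ put
\[
\Wc_t=\{\,e^{\i t\,uy}P\ :\ P\in\Wc\ \mbox{has homogeneous components polynomial in}\ u\,\}\ .
\]
These subspaces are stable under differentiation, hence $\Wc_t\star\Wc_{t'}\subset\Wc_{t+t'}$. By (\ref{star}), for any matrix $K$ of forms on $M$,
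\be
[-\i\,pKy,f]=-(Ky)^j\d_{y^j}f+(pK)_j\d_{p_j}f\ ,\qquad [-\i\,\chi y,f]=\chi_j\d_{p_j}f\ . \label{comm}
\ee

Write $d_x$ for the exterior derivative on $M$ at fixed $y,p,u,\chi$, and define
\begin{align}
\nabla&=d_x-(\Gamma y)^j\d_{y^j}+(p\Gamma)_j\d_{p_j}+(u\Gamma)_j\d_{u_j}+\Gamma^i_j\chi_i\,\d_{\chi_j}\ ,\label{nabla}\\
\kappa&=u_j\d_{\chi_j}-(\chi R)_j\d_{u_j}\ ,\label{kappa}\\
\delta&=[\log|p|,\ \cdot\ ]=\sum_{|\al|\geq1}\frac{(-\i)^{|\al|}}{\al!}\,(\d_p^\al\log|p|)\,\d_y^\al\ .\label{delta}
\end{align}
The first operator is the Levi-Civita covariant derivative. All three are independent of the frame, preserve each $\Wc_t$, and are $\star$-derivations; for $\nabla$ this follows from (\ref{comm}). The operators $\nabla$ and $\kappa$ are odd, and $\delta$ is even.

\begin{lemma}\label{ld}
Put $\dd=\nabla+\kappa+\theta\delta$ and $\Rh=-\i\,pRy$. Then $\dd^2=[\Rh,\ \cdot\ ]$ and $\dd\Rh=0$.
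\end{lemma}
{\it Proof:} The operators $\nabla^2$, $\kappa^2$ and $\nabla\kappa+\kappa\nabla$ are first-order differential operators which kill $\theta$ and the forms on $M$. They send $(y,p,u,\chi)$ respectively to
\[
(-Ry,\,pR,\,uR,\,\chi R)\ ,\qquad(0,\,0,\,-uR,\,-\chi R)\ ,\qquad\big(0,\,0,\,\chi(dR+\Gamma R-R\Gamma),\,0\big)\ .
\]
The last one vanishes by the Bianchi identity, so $(\nabla+\kappa)^2=[\Rh,\ \cdot\ ]$ by (\ref{comm}). Since $\nabla+\kappa$ kills $|p|$, it commutes with $\delta$, and the first assertion follows. For the second, $\nabla\Rh=0$ by the Bianchi identity, $\kappa\Rh=0$, and $\delta\Rh=-p_iR^i_jp_j/|p|^2=0$ by antisymmetry. \cqfd

For $a\in\CS(M)$, let $\rho(a)(x,\cdot,\cdot)$ be the symbol of $a$ in the normal chart $y\mapsto\exp_xy$. This defines a unital homomorphism $\rho:\CS(M)\to\Wc_0$, whose values involve neither $u$ nor the odd variables. Likewise $\rho(\log q)=\log|p|+\ell$, with $\ell\in\Wc_0$ of order $\leq0$. The differential of $\exp_x$ at the origin is the identity. Hence for $a\in\CS^0(M)$
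\be
\rho(a)_0(x,0,p)=\la(a)(x,p)\ ,\qquad\res(a)=\frac1{(2\pi)^n}\int_{S^*M}\rho(a)_{-n}(x,0,p)\,d\mu\ , \label{rho}
\ee
where $\la(a)$ is extended to $T^*M\setminus0$ as a homogeneous function of degree zero.

\begin{lemma}\label{lflat}
There is an element $\gamma=\i\gamma^j(x,y)p_j$ of $\Wc_0$, the $\gamma^j$ being one-forms on $M$, such that $\gamma^j(x,0)=-\xi^j$ and
\[
\Rh+\nabla\gamma+\gamma\star\gamma=0\ ,\qquad\nabla\rho(a)+[\gamma,\rho(a)]=0
\]
for all $a\in\CS(M)$ and for $a=\log q$.
\end{lemma}
{\it Proof:} The map $(x,y)\mapsto(x,z)=(x,\exp_xy)$ is an open embedding into $M\times M$. Let $\nabla^G$ be the exterior derivative in $x$ at fixed $z$, acting on functions of $(x,y)$ with values in $\Lambda T_x^*M$. Both $\nabla^G$ and $\nabla$ lift the exterior derivative of $M$, so $\nabla^G=\nabla+\gamma^j\d_{y^j}$ for some one-forms $\gamma^j(x,y)$. Applying this to a function of $z$ alone and setting $y=0$ gives $\gamma^j(x,0)=-\xi^j$. Now $\nabla^G$ has square zero and commutes with the operators acting on $z$ alone. The two identities are these two facts written in terms of symbols. Indeed, on functions of $(x,y)$ the operator $\nabla^2=-(Ry)^j\d_{y^j}$ has symbol $\Rh$, and by (\ref{comm}) the commutator with $\nabla$ acts on symbols by (\ref{nabla}). \cqfd

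We also need exponentials. Call an even element $F\in\Wc_0$ \emph{admissible} if $F=-\i\,uy+N$, where $N$ lies in the nilpotent ideal generated by the odd variables. Let $\Delta_k=\{t_i\geq0,\ t_0+\ldots+t_k=1\}$, with its measure of total mass $1/k!$. The finite Duhamel sum
\be
e_\star^{-tF}=\sum_{k\geq0}(-t)^k\int_{\Delta_k}e^{\i tt_0uy}\star N\star e^{\i tt_1uy}\star\ldots\star N\star e^{\i tt_kuy} \label{duh}
\ee
belongs to $\Wc_t$, and $X=e_\star^{-tF}\star f$ solves
\be
\d_tX=-F\star X\ ,\qquad X|_{t=0}=f\ . \label{heat}
\ee
This solution is unique. Indeed, the part of lowest exterior degree in the difference of two solutions satisfies the scalar equation $\d_tX=\i\,uy\,X$ with initial value $0$. By uniqueness, the $e_\star^{-tF}$ form a semigroup, commute with $F$, and are killed by any of our derivations that kills $F$.

\section{The trace}\label{str}

For $f\in\Wc_1$ let $I(f)$ be the series in $(x,p)$ obtained by applying to each homogeneous component the rule
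\be
I\big(u^\al g\,e^{\i uy}\big)=(\i\d_y)^\al g\,\big|_{y=0}\qquad(g\ \mbox{independent of}\ u)\ . \label{I}
\ee
This is the oscillatory integral $(2\pi)^{-n}\iint f\,dy\,du$, but we take (\ref{I}) as the definition. It is independent of the frame.

\begin{lemma}\label{lI}
The map $I$ vanishes on $\d_{y^j}\Wc_1$ and $\d_{u_j}\Wc_1$. Let $G-1$ be a matrix and $v$ a row, with even entries in $\Wc_0$ which are independent of $u,y$ and lie in the ideal of the odd variables. Then for $f\in\Wc_1$
\[
I\big(f(uG+v)\big)=(\det G)^{-1}\,I(f)\ ,
\]
where the substitution in $u$ is defined by its finite Taylor expansion.
\end{lemma}
{\it Proof:} The first assertion is immediate from (\ref{I}). For the second, put $G_r=1+r(G-1)$ and $f_r=\det(G_r)\,f(uG_r+rv)\in\Wc_1$. The chain rule gives $\d_rf_r=\d_{u_j}(V_jf_r)$ with $V=(u(G-1)+v)G_r^{-1}$. So $I(f_r)$ is independent of $r$. \cqfd

Let $\{\ \cdot\ \}$ denote the coefficient of the invariant top monomial $\theta\,\chi_1\xi^1\cdots\chi_n\xi^n$. For $f\in\Wc_1$ we set
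\be
\tau(f)=\frac1{(2\pi\i)^n}\int_{S^*M}\{I(f)\}_{-n}\,d\mu\ . \label{tau}
\ee

\begin{proposition}\label{ptrace}
One has $\tau([f,g])=0$ for $f\in\Wc_t$, $g\in\Wc_{1-t}$, and $\tau(\dd f)=0$ for $f\in\Wc_1$.
\end{proposition}
{\it Proof:} By a partition of unity on $M$ we may assume that $f$ is supported over the domain of a frame. There $\tau$ kills every derivative of an element of $\Wc_1$ with respect to $y$, $u$, $\chi$ or $p$. For $y$ and $u$ this is Lemma \ref{lI}. A $\chi$-derivative has no top monomial. For $p$, note that $\int_{|p|=1}\d_{p_j}h\,dS=0$ when $h$ is homogeneous of degree $1-n$, by the divergence theorem on $1\leq|p|\leq2$.

Integrating by parts in $y$ and $p$ gives $\tau(\d_p^\al f\,\d_y^\al g)=\tau(\d_y^\al f\,\d_p^\al g)$. By (\ref{star}) this is the first assertion. Next, (\ref{kappa}) and (\ref{delta}) show that $\kappa f$ and $\theta\delta f$ are sums of derivatives of the above kinds. So is $\nabla f-d_xf$, because $\Gamma$ has zero trace. Finally $\tau(d_xf)=0$ by Stokes' theorem. \cqfd

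\section{Superconnections}\label{ssup}

Consider the odd elements $\eta=-\i\,\chi y$ and $\beta=\gamma+\theta\ell$ of $\Wc_0$. For $s\in[0,1]$ put
\be
A_s=\eta+s\beta\ ,\qquad D_s=\dd+[A_s,\ \cdot\ ]\ ,\qquad F_s=\Rh+\dd A_s+A_s\star A_s\ .
\ee
Lemma \ref{ld} and Proposition \ref{ptrace} give
\be
D_s^2=[F_s,\ \cdot\ ]\ ,\qquad D_sF_s=0\ ,\qquad\tau\circ D_s=0\ . \label{DF}
\ee

\begin{proposition}\label{pends}
Every $F_s$ is admissible. With $\nu=\chi_jp_j/|p|^2$ and $a\in\CS(M)$, one has
\begin{align}
F_0&=-\i(u+pR)y-\theta\nu\ ,\label{F0}\\
D_0\rho(a)&=\nabla\rho(a)+\chi_j\d_{p_j}\rho(a)+\theta\,\delta\rho(a)\ ,\label{D0}\\
F_1&=-\i\,uy+\i\chi_j\gamma^j-\theta\,\chi_j\d_{p_j}\rho(\log q)\ ,\label{F1}\\
D_1\rho(a)&=\chi_j\d_{p_j}\rho(a)+\theta\,\rho([\log q,a])\ .\label{D1}
\end{align}
\end{proposition}
{\it Proof:} We have $\eta\star\eta=0$, $\nabla\eta=0$, $\kappa\eta=-\i\,uy$ and $\delta\eta=-\nu$. Also $[\eta,\beta]=\chi_j\d_{p_j}\beta$ by (\ref{comm}). Hence
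\[
F_s=\big(\Rh+s\,\dd\beta+s^2\beta\star\beta\big)-\i\,uy-\theta\nu+s\big(\i\chi_j\gamma^j-\theta\,\chi_j\d_{p_j}\ell\big)\ .
\]
As $\kappa\beta=0$, this is admissible, and (\ref{F0}) follows. For $s=1$ the first bracket equals
\[
\Rh+\nabla\gamma+\gamma\star\gamma-\theta\big(\nabla\rho(\log q)+[\gamma,\rho(\log q)]\big)\ ,
\]
which is zero by Lemma \ref{lflat}. This gives (\ref{F1}). Formulas (\ref{D0}) and (\ref{D1}) follow from $\kappa\rho(a)=0$, (\ref{comm}) and Lemma \ref{lflat}. \cqfd

The Todd form comes from the next lemma. Define the \emph{degree} of a term to be its homogeneity in $p$ plus its number of factors $\chi$. Thus $\tau(f)$ depends only on the part of degree zero of $I(f)$. If $X$ has degree $\leq0$, we write $\overline X$ for its part of degree zero at $y=0$.

\begin{lemma}\label{ltodd}
Let $H=-\i(u+pR)y$, and let $X_0,\ldots,X_k\in\Wc_0$ be independent of $u$ and of degree $\leq0$. For every $(t_0,\ldots,t_k)\in\Delta_k$,
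\[
I\big(X_0\star e_\star^{-t_0H}\star\ldots\star X_k\star e_\star^{-t_kH}\big)=\Td(R)\,\overline X_0\cdots\overline X_k+\mbox{\rm terms of degree}<0\ .
\]
\end{lemma}
{\it Proof:} Put $w=u+pR$ and $E_t=\int_0^te^{rR}\,dr$. By (\ref{star}), $-H\star f=\i\,wy\,f+(Ry)^j\d_{y^j}f$. So (\ref{heat}) is a transport equation, and its solution is
\be
(e_\star^{-tH}\star f)(y)=e^{\i wE_ty}\,f(e^{tR}y)\ . \label{transport}
\ee
One checks this by differentiating and using $1+E_tR=e^{tR}$. The substitution in $y$ is again a finite Taylor expansion.

Consider elements of the form $P(y,p,w)\,e^{\i wE_ty}$, with the dependence on $x$ understood. We regard $w$ as an independent variable of degree zero in $P$. We require that $P$ have degree $\leq0$, that it be polynomial in $w$ in each degree, and that its part of degree zero be independent of $w$. This class is stable under two operations.
\begin{itemize}
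\item Left multiplication by $e_\star^{-t'H}$ replaces $t$ by $t+t'$ and $P(y)$ by $P(e^{t'R}y)$. This follows from (\ref{transport}) and $E_{t'}+E_te^{t'R}=E_{t+t'}$. It leaves $\overline P$ unchanged.
\item Left multiplication by $X_i$ replaces $P$ by
\[
\sum_\al\frac{(-\i)^{|\al|}}{\al!}\,\d_p^\al X_i\;(\d_y+\i wE_t)^\al P\ .
\]
The terms with $\al\neq0$ have negative degree, so $\overline P$ becomes $\overline X_i\,\overline P$.
\end{itemize}
Starting on the right with $P=1$ and $t=0$, we find that the product in the statement is $P(y,p,w)\,e^{\i wE_1y}$ with $\overline P=\overline X_0\cdots\overline X_k$. Apply Lemma \ref{lI} to the substitution $u\mapsto(u+pR)E_1$:
\[
I\big(P(y,p,w)\,e^{\i wE_1y}\big)=(\det E_1)^{-1}\,I\big(P(y,p,uE_1^{-1})\,e^{\i uy}\big)\ .
\]
By (\ref{I}), the right-hand side is $(\det E_1)^{-1}\overline P$ plus terms of negative degree. Since $E_1=(e^R-1)/R$, one has $(\det E_1)^{-1}=\Td(R)$. \cqfd

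\section{Algebraic JLO formula}\label{sjlo}

Let $\Ac=\CS^0(M)$, and let $\Ac^+$ be $\Ac$ with a new unit $1$ adjoined. A $k$-cochain is a multilinear form on $\Ac^+\times\Ac^k$, or on $\Ac$ if $k=0$. Periodic cyclic cohomology \cite{C85} is the cohomology of finite sums of cochains for the differential $b+B$, where
\begin{align*}
b\varphi(a_0,\ldots,a_k)&=\sum_{i=0}^{k-1}(-1)^i\varphi(a_0,\ldots,a_ia_{i+1},\ldots,a_k)+(-1)^k\varphi(a_ka_0,a_1,\ldots,a_{k-1})\ ,\\
B\varphi(a_0,\ldots,a_k)&=\sum_{i=0}^k(-1)^{ik}\varphi(1,a_i,\ldots,a_k,a_0,\ldots,a_{i-1})\quad\mbox{for}\ a_0\in\Ac\ ,
\end{align*}
and $B\varphi(1,\ldots)=0$. With the normalization of \cite{P}, the map $\la^*$ sends a closed current $C$ of dimension $2m+1$ on $S^*M$ to the cocycle
\be
\frac1{(2\pi\i)^{m+1}(2m+1)!}\,\big\langle C,\ \la(a_0)\,d\la(a_1)\cdots d\la(a_{2m+1})\big\rangle\ . \label{norm}
\ee

For $F$ admissible and $X_i\in\Wc_0$ we write
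\[
\langle X_0,\ldots,X_k\rangle_F=\int_{\Delta_k}\tau\big(X_0\star e_\star^{-t_0F}\star\ldots\star X_k\star e_\star^{-t_kF}\big)\ .
\]
Extend $\rho$ to $\Ac^+$ by $\rho(1)=1$, and define
\be
\varphi^s_k(a_0,\ldots,a_k)=\big\langle\rho(a_0),D_s\rho(a_1),\ldots,D_s\rho(a_k)\big\rangle_{F_s}\ . \label{jlo}
\ee
The top monomial is a product of $2n+1$ odd variables, and every term of $D_s\rho(a)$ contains one of them. Hence $\varphi^s_k=0$ unless $k$ is odd and $k\leq2n+1$.

\begin{proposition}\label{pjlo}
Each $\varphi^s$ is a periodic cyclic cocycle, and $\varphi^1-\varphi^0=(b+B)\psi$ for a finite sum $\psi$ of even cochains. All these cochains are continuous.
\end{proposition}
{\it Proof:} We prove both identities at once by letting $s$ vary. Adjoin one more odd variable $ds$, and set $\tau(f+ds\,g)=\tau(f)+ds\,\tau(g)$. Put
\[
\Dt=D_s+ds\,\d_s\ ,\qquad\Ft=F_s+ds\,\beta\ .
\]
Then $\Ft$ is admissible, $\tau$ is still a graded trace, and
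\[
\Dt^2=[\Ft,\ \cdot\ ]\ ,\qquad\Dt\Ft=0\ ,\qquad\tau\circ\Dt=ds\,\d_s\circ\tau\ .
\]
Let $\phit=\varphi^s+ds\,\psi^s$ be given by (\ref{jlo}) with $\Dt,\Ft$ in place of $D_s,F_s$. As before, $\psi^s_k=0$ unless $k$ is even and $k\leq2n$. We drop $\rho$ and the subscript $\Ft$ from the notation. Applying $\tau\circ\Dt=ds\,\d_s\circ\tau$ to the integrand of $\phit_k$ gives
\be
\langle\Dt a_0,\ldots,\Dt a_k\rangle+\sum_{i=1}^k(-1)^{i-1}\langle a_0,\Dt a_1,\ldots,[\Ft,a_i],\ldots,\Dt a_k\rangle=ds\,\d_s\phit_k\ . \label{stokes}
\ee

Inserting the entry $1$ after the $i$-th entry of a bracket multiplies its integrand by $t_i$. Since $\sum t_i=1$, the trace property identifies the first term of (\ref{stokes}) with $B\phit_{k+1}$. For the sum, we use
\[
\int_0^te_\star^{-r\Ft}\star[\Ft,a]\star e_\star^{-(t-r)\Ft}\,dr=a\star e_\star^{-t\Ft}-e_\star^{-t\Ft}\star a\ .
\]
This turns $\langle\ldots,X,[\Ft,a_i],Y,\ldots\rangle$ into $\langle\ldots,X\star a_i,Y,\ldots\rangle-\langle\ldots,X,a_i\star Y,\ldots\rangle$, where for $i=k$ the entry $Y$ is $a_0$, by the trace property. By the Leibniz rule for $\Dt(a_ia_{i+1})$, the sum in (\ref{stokes}) is therefore $b\phit_{k-1}$.

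Thus $(b+B)\phit=ds\,\d_s\phit$. This means $(b+B)\varphi^s=0$ and $(b+B)\psi^s=\d_s\varphi^s$, and we take $\psi=\int_0^1\psi^s\,ds$. The sum (\ref{duh}) is finite and $\tau$ reads a single homogeneous component. So each cochain is an integral over $S^*M$ of a multidifferential expression in finitely many homogeneous components of the $a_i$, and is continuous. \cqfd

\begin{proposition}\label{pone}
The cocycle $\varphi^1$ is equal to the Radul cocycle $c$.
\end{proposition}
{\it Proof:} Define the \emph{weight} of a term to be its number of factors $\chi$ minus its number of factors $\xi$. The trace $\tau$ vanishes in positive weight. By (\ref{F1}) and (\ref{duh}), all terms of $e_\star^{-tF_1}$ have weight $\geq0$. The two terms of (\ref{D1}) have weights $1$ and $0$, so only the second contributes to $\varphi^1$. Since $\theta^2=0$, only the component $k=1$ remains:
\[
\varphi^1_1(a_0,a_1)=\int_0^1T(t)\,dt\ ,\qquad T(t)=\tau\big(\rho(a_0)\star e_\star^{-tF_1}\star Y\star e_\star^{-(1-t)F_1}\big)\ ,
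\]
where $Y=\theta\rho(a')$ and $a'=[\log q,a_1]$. By (\ref{DF}),
\begin{align*}
T'(t)&=-\tau\big(\rho(a_0)\star e_\star^{-tF_1}\star D_1^2Y\star e_\star^{-(1-t)F_1}\big)\\
&=\tau\big(D_1\rho(a_0)\star e_\star^{-tF_1}\star D_1Y\star e_\star^{-(1-t)F_1}\big)\ .
\end{align*}
This is zero, because $D_1Y=-\theta\chi_j\d_{p_j}\rho(a')$ has weight $1$. Hence
\[
\varphi^1_1(a_0,a_1)=T(0)=\tau\big(e_\star^{-F_1}\star\theta\rho(a_0a')\big)\ .
\]
The factor $\theta$ allows us to drop the last term of (\ref{F1}). What remains of $F_1$ is independent of $p$, so all products become pointwise, and (\ref{I}) gives
\[
I\big(e^{\i uy}\,e^{-\i\chi_j\gamma^j}\,\theta\rho(a_0a')\big)=\theta\,e^{\i\chi_j\xi^j}\rho(a_0a')\big|_{y=0}\ .
\]
Finally $\{\theta\,e^{\i\chi_j\xi^j}\}=\i^n$. By (\ref{tau}) and (\ref{rho}), $\varphi^1_1(a_0,a_1)=\res(a_0a')=c(a_0,a_1)$. \cqfd

\begin{proposition}\label{pzero}
For all $k$,
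\be
\varphi^0_k(a_0,\ldots,a_k)=\frac1{(2\pi\i)^n\,k!}\int_{S^*M}\la(a_0)\,d\la(a_1)\cdots d\la(a_k)\,\pi^*\Td(R)\ . \label{phi0}
\ee
\end{proposition}
{\it Proof:} Put $X_0=\rho(a_0)$ and $X_i=D_0\rho(a_i)$ for $i\geq1$. By (\ref{F0}), $F_0=H-\theta\nu$. Since $\theta^2=0$, Duhamel's formula stops at first order:
\[
\varphi^0_k(a_0,\ldots,a_k)=\langle X_0,\ldots,X_k\rangle_H+\sum_{i=0}^k\langle X_0,\ldots,X_i,\theta\nu,X_{i+1},\ldots,X_k\rangle_H\ .
\]
All entries are independent of $u$ and have degree $\leq0$, so Lemma \ref{ltodd} applies. The element $\theta\nu$ is even of degree zero, while $\theta\,\delta\rho(a_i)$ has negative degree. By (\ref{D0}) and (\ref{rho}),
\[
\overline X_0=\la(a_0)\ ,\qquad\overline X_i=d_x\la(a_i)+(p\Gamma+\chi)_j\,\d_{p_j}\la(a_i)\quad(i\geq1)\ .
\]
These contain no $\theta$, so the first bracket vanishes. The other $k+1$ brackets are equal, and each involves a simplex of mass $1/(k+1)!$. Thus
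\[
\varphi^0_k(a_0,\ldots,a_k)=\frac1{(2\pi\i)^n\,k!}\int_{S^*M}\big\{\theta\nu\,\overline X_0\cdots\overline X_k\,\Td(R)\big\}\,d\mu\ .
\]
Now identify $\chi_j$ with the one-form $dp_j-(p\Gamma)_j$ on $T^*M$. Then $\overline X_i$ becomes $d\la(a_i)$ for $i\geq1$, the monomial $\chi_1\xi^1\cdots\chi_n\xi^n$ becomes $\Omega$, and $\nu$ becomes $d\log|p|$ because $\Gamma$ is antisymmetric. The last integral is therefore
\[
\int_{S^*M}\iota_L\big(d\log|p|\wedge\la(a_0)\,d\la(a_1)\cdots d\la(a_k)\,\pi^*\Td(R)\big)\ .
\]
The contraction $\iota_L$ sends $d\log|p|$ to $1$ and kills all the other factors. \cqfd

\noindent{\it Proof of Theorem \ref{tmain}:} For $k=2m+1$, only the component of $\Td(R)$ of form degree $2(n-m-1)$ contributes to (\ref{phi0}). We may therefore replace $(2\pi\i)^{-n}\,\Td(R)$ by $(2\pi\i)^{-m-1}\,\Td(R/2\pi\i)$. Since $R$ is antisymmetric, transposition gives $\Td(R/2\pi\i)=\Td(\i R/2\pi)$. Comparison with (\ref{norm}) shows that $\varphi^0$ is the image under $\la^*$ of the current $[S^*M]\cap\pi^*\Td(\i R/2\pi)$. By Propositions \ref{pjlo} and \ref{pone}, $c-\varphi^0=(b+B)\psi$. The cochain $\psi$ is finite and continuous, so (\ref{main}) holds in both versions of the theory. \cqfd

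\begin{remark}\textup{The same argument recovers a second result of \cite{P}: the class of the Wodzicki residue in $HP^0(\CS^0(M))$ is zero. Replace $\tau$ by the closed graded trace $f\mapsto\tau(\theta f)$, so that (\ref{jlo}) defines even cocycles. At $s=1$, the weight count leaves only the component $k=0$, which is $\res$. At $s=0$, the factor $d\log|p|$ is absent, so the contraction with $L$ gives zero.}
\end{remark}

\section{Atiyah--Singer index theorem}\label{sit}

For an invertible matrix $g$ of smooth functions on $S^*M$, put
\[
\ch(g)=\sum_{m\geq0}\frac{m!}{(2m+1)!}\,\frac{\tr\,(g^{-1}dg)^{2m+1}}{(2\pi\i)^{m+1}}\ .
\]

\begin{corollary}
Let $Q$ be an elliptic square matrix of classical pseudodifferential operators of order zero on $M$, with leading symbol $g$. Then
\[
\dim\mathrm{coker}\,Q-\dim\ker Q=\int_{S^*M}\ch(g)\wedge\pi^*\Td(\i R/2\pi)\ .
\]
\end{corollary}
{\it Proof:} Let $P$ be a parametrix of $Q$. The left-hand side is the operator trace of $PQ-QP$. Zeta-function renormalization identifies this trace with $(c\otimes\tr)(P,Q)$, see for instance \cite[Theorem 2.1]{Ro13}. Our cochains vanish when some $a_i$ with $i\geq1$ is the identity symbol. On such cochains, Connes' pairing \cite{C94}
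\[
\varphi\mapsto\sum_{m\geq0}(-1)^m\,m!\,(\varphi_{2m+1}\otimes\tr)(P,Q,\ldots,P,Q)
\]
vanishes on coboundaries. Hence it takes the same value on $c$ and on $\varphi^0$. By (\ref{norm}) and $d(g^{-1})=-g^{-1}dg\,g^{-1}$, its value on $\varphi^0$ is the stated integral. \cqfd

The left-hand side is $c(P,Q)$, which is the quantity called the index in \cite{P}. With the above orientation it is the opposite of $\dim\ker Q-\dim\mathrm{coker}\,Q$. For example, on the circle let $Q$ act as multiplication by $e^{\i x}$ on the nonnegative Fourier modes and as the identity on the others. It is injective with one-dimensional cokernel, and the integral equals $1$.

\end{document}
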